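\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}
\newtheorem*{org}{Organization}
\newtheorem*{setup}{Setup}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Fl}{\mathbb F_\ell}
\newcommand{\A}{\mathcal A}

\title[Cosmetic crossing changes on homologically fibered knots]{Cosmetic generalized crossing changes on homologically fibered knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K$ be a knot in $S^3$ whose Alexander polynomial has degree twice the genus of $K$. We prove that $K$ admits no cosmetic generalized crossing change of order greater than one. Nothing is assumed about the Floer homology of $K$ or its covers, or about the number of its Seifert surfaces. The proof turns a cosmetic crossing change into a product of Dehn twists that extends over the exterior of a Seifert surface, and then shows that all of the twisting curves bound disks there.

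In order one, the argument shows that a counterexample needs both a non-free minimum genus Seifert surface and one that cannot be moved off the crossing circle.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be an oriented knot in $S^3$, and let $D$ be a disk meeting $K$ transversely in two points of opposite sign. We call $c=\partial D$ a \emph{crossing circle}. Surgery on $c$ with slope $\pm1/n$, where $n>0$, puts $n$ full twists into the two strands, and is called a \emph{generalized crossing change of order $n$}. It is \emph{nugatory} if $c$ bounds a disk in $S^3-K$. It is \emph{cosmetic} if it preserves the oriented knot type without being nugatory.

\begin{conj}[Generalized cosmetic crossing conjecture]\label{ccc}
A generalized crossing change on a knot in $S^3$ is never cosmetic.
\end{conj}

For $n=1$ this is a problem of Lin \cite[Problem 1.58]{Kir}, settled for the unknot in \cite{ST89}. Torisu treated 2-bridge knots \cite{Tor}. Kalfagianni treated fibered knots \cite{Kal}, and Rogers extended her theorem to rational homology spheres \cite{Rog}. Ito dealt with genus one knots having non-trivial Alexander polynomial \cite{Ito}. Building on work of Lidman and Moore \cite{LM}, Lee recently proved the conjecture for all knots whose double branched covers are L-spaces \cite{Lee}. For a fixed crossing circle, it is also known to hold asymptotically in the number of twists \cite{KLMWZ}.

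We call $K$ \emph{homologically fibered} if $\deg\Delta_K=2g(K)$, where degree means breadth. We do not require $\Delta_K$ to be monic, so these are the rationally homologically fibered knots of \cite{GS}. The class contains all fibered knots, Ito's knots, and all homogeneous knots \cite{Cr}, hence all alternating and all positive knots.

\begin{thm}\label{main1}
A homologically fibered knot admits no cosmetic generalized crossing change of order $n\geq2$.
\end{thm}

For these knots, Conjecture \ref{ccc} is therefore reduced to ordinary crossing changes. We do not settle that case in general, but most of the proof applies to it. A Seifert surface is \emph{minimal} if it has minimum genus, and \emph{free} if its exterior is a handlebody.

\begin{thm}\label{main2}
Suppose that a homologically fibered knot $K$ admits a cosmetic crossing change of order one, with crossing circle $c$. Then:
\begin{itemize}
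\item some minimal Seifert surface for $K$ is disjoint from $c$, and no such surface is free;
\item some minimal Seifert surface for $K$ cannot be isotoped off $c$.
\end{itemize}
\end{thm}

The proofs in \cite{Kal} and \cite{Rog} use the uniqueness of the fiber surface to write a power of a Dehn twist as a commutator, which contradicts a theorem of Kotschick \cite{Kot}. We follow Kalfagianni in recording the crossing change as a twist on the boundary of a thickened Seifert surface. However, we have neither uniqueness nor a monodromy, and we replace them in three steps.

First, we show that $c$ dies in the pro-$\ell$ completion of the commutator subgroup of the knot group, for all large primes $\ell$. This does not make $c$ null-homotopic, since that subgroup need not be residually nilpotent. Second, we combine this fact with a cut-and-paste argument to move every minimal Seifert surface off $c$, possibly after reversing the crossing change. This is the only place where $n\geq2$ is needed. Repeating the crossing change then returns some Seifert surface to itself after a sequence of twists of the same sign. The third step, Theorem \ref{core}, shows that all of these twists are nugatory.

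\begin{org}
Section 2 contains background on Seifert surfaces and a result on definite cobordisms from a 3-manifold to itself. The three steps are carried out in Sections 3.1--3.3 and assembled in Section 3.4. Section 4 discusses order one.
\end{org}

\section{Preliminaries}

Manifolds are oriented, homeomorphisms preserve orientation, and $\ell$ is an odd prime. For a group $\pi$, put $\pi_{(1)}=\pi$ and $\pi_{(k+1)}=[\pi,\pi_{(k)}]\pi_{(k)}^\ell$. A loop is \emph{deep} in a space if it lies in every term of this series for the fundamental group. We use three standard facts.
\begin{itemize}
\item A free group has no non-trivial deep elements.
\item Call a map an \emph{$\ell$-equivalence} if it induces an isomorphism on $H_*(-;\Fl)$. Such a map induces isomorphisms on all the quotients $\pi/\pi_{(k)}$ \cite{St}, so a loop is deep exactly when its image is.
\item In a compact manifold, a loop is deep exactly when it dies in every finite $\ell$-group quotient. Its lifts to the corresponding covers, which we call \emph{$\ell$-covers}, are then closed and rationally null-homologous.
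\end{itemize}

\subsection{Homologically fibered knots}

Let $F$ be a compact surface with one boundary component. We write $\Sigma=F^+\cup F^-$ for its double, which bounds the handlebody $F\times I$. A path $\alpha$ in $F$ with ends on $\partial F$ doubles to a loop $D\alpha$ in $\Sigma$. A homeomorphism $f$ of $F$ fixing $\partial F$ doubles to a homeomorphism $Df$ of $\Sigma$. The Dehn twist about a curve $a$ is denoted by $T_a$.

An \emph{$\ell$-product} is a compact 3-manifold $M$ with $\partial M=\Sigma$ such that both inclusions $F^\pm\to M$ are $\ell$-equivalences. The groups $\pi_1F^\pm$ then inject into $\pi_1M$ and into its pro-$\ell$ completion.

Let $K$ be homologically fibered of genus $g$, with exterior $E$ and infinite cyclic cover $\widetilde E$. Suppose that $\ell$ does not divide the leading coefficient of $\Delta_K$. The Seifert matrix of a minimal Seifert surface $F$ is then invertible modulo $\ell$. Hence its exterior $M_F$ is an $\ell$-product, and the maps $F\to M_F\to\widetilde E$ are $\ell$-equivalences.

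\begin{lem}\label{genus}
A compact connected oriented surface $S\subset\widetilde E$ bounded by a longitude has genus at least $g$. If its genus is $g$, then $S\to\widetilde E$ is an $\ell$-equivalence. The region between two disjoint such surfaces of genus $g$ is an $\ell$-product.
\end{lem}
\begin{proof}
Since $H_2(\widetilde E;\Fl)=0$, the surfaces $S$ and $F$ define the same cup product pairing on $H^1(\widetilde E;\Fl)$. This pairing is non-degenerate, so $H^1(\widetilde E;\Fl)$ injects into $H^1(S;\Fl)$. This gives the first two claims, and the third follows from the Mayer--Vietoris sequence.
\end{proof}

We also need the following form of Haken finiteness.

\begin{lem}\label{finite}
A knot has finitely many minimal Seifert surfaces up to homeomorphisms of $S^3$ preserving the oriented knot.
\end{lem}
\begin{proof}
Put such a surface in minimal position with respect to the JSJ tori of $E$. It meets each piece in an essential surface of bounded Euler characteristic. Annular components are vertical in Seifert pieces, and two of them cannot be adjacent across a JSJ torus. So the number of components is bounded.

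A hyperbolic piece contains finitely many such surfaces up to isotopy \cite[Section 6.3]{Mat}. In a Seifert piece, there are finitely many vertical ones up to isotopy and twists along vertical tori. A horizontal one meets the fiber a bounded number of times. Each of its boundary slopes is the longitude, or one of finitely many slopes from a neighboring hyperbolic piece, or has bounded distance from two distinct fiber slopes. Thus its boundary has finitely many possibilities. The boundary determines the surface because the base orbifold is planar.

Finally, the parts can be reassembled in finitely many ways up to twists along the JSJ tori. All of the twists used extend over $S^3$.
\end{proof}

\subsection{Definite self-cobordisms}

Lidman \cite{Lid} used definite cobordisms from a 3-manifold to itself to obstruct cosmetic surgeries. We apply this idea to finite covers.

\begin{defn}
A \emph{definite cycle} is a cobordism $W$ between closed connected 3-manifolds $Y$ and $Y'$, built from $r$ two-handles and having signature $-r$, together with a homeomorphism $h:Y'\to Y$.
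\end{defn}

The lattice $L=H_2(W)/H_2(Y)$ lies in $H_2(W,Y)=\Z^r$, so it is negative definite of rank $r$. It follows that $H_2(Y)$, and likewise $H_2(Y')$, is the radical of the intersection form of $W$. It also follows that the attaching circles generate a finite subgroup of $H_1(Y)$, whose order $\tau$ is the index of $L$ in $\Z^r$. The dual circles generate a subgroup of $H_1(Y')\cong H_1(Y)$ with the same quotient $H_1(W)$, so it has the same order. Since $H_2(W,Y)$ and $H_2(W,Y')$ are dual lattices, $|\det L|=\tau^2$.

Let $Z_N$ be the closed manifold made by gluing copies $W_j$ of $W$, $j\in\Z/N$, end to end by $h$. Write $Y_j$ for the incoming boundary of $W_j$. The groups $H_2(Y_j)$ all have the same image in $H_2(Z_N)$. Let $R_N$ be its orthogonal complement, let $J_N$ be the radical of the form on $R_N$, and put $\Lambda(Z_N)=R_N/J_N$.

\begin{lem}\label{lattice}
The lattice $\Lambda(Z_N)$ is the standard negative definite lattice of rank $Nr$.
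\end{lem}
\begin{proof}
Let $I$ be the saturation of the image of $H_2(Y)$ in $H=H_2(Z_N)/\mathrm{Tors}$. It is isotropic, so $\Lambda=\Lambda(Z_N)=I^\perp/I$ is unimodular. A class in $R_N$ meets each $Y_j$ in a torsion class, so some multiple of it is a sum of classes from the $W_j$. Hence $\Lambda\otimes\Q$ is the orthogonal sum of $N$ copies of $L\otimes\Q$.

Lifting $\Lambda$ to $I^\perp$ gives an orthogonal splitting $H=\Lambda\oplus H'$ in which $I$ is a Lagrangian of $H'$. The function $x\mapsto x^2\bmod2$ on $H'$ vanishes on $I$, so $H'$ has a characteristic vector in $I$. Every characteristic vector $\kappa$ of $\Lambda$ thus gives a spin$^c$ structure on $Z_N$ that is torsion on $Y_0$ and has $c_1^2=\kappa^2$.

Cut $Z_N$ along $Y_0$. Behrens and Golla \cite[Theorem 4.1]{BG} define an invariant $\delta$ of 3-manifolds with torsion spin$^c$ structures such that
\[c_1^2+b_2^-\leq\delta(\text{outgoing end})-\delta(\text{incoming end})\]
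for every negative semidefinite spin$^c$ cobordism into which $H_1(\text{incoming end};\Q)$ injects. Our two ends agree, so $\kappa^2\leq-Nr$. By Elkies' theorem \cite{El}, this property characterizes the standard lattice.
\end{proof}

\begin{lem}\label{transfer}
If $|\mathrm{Tors}\,H_1(Y)|!$ divides $N$, then every $z\in J_{\ell N}$ is the sum of a class transferred from $Z_N$ and a class from $H_2(Y)$.
\end{lem}
\begin{proof}
Let $\zeta\in H_2(W,\partial W)$ be a torsion class whose boundary in $H_1(Y)$ vanishes. It lifts to a class in $H_2(W,Y')$ pairing trivially with $L$, so $\zeta=0$. The same holds with the ends exchanged. Torsion classes are therefore determined by either boundary value, and their boundary values define an injective partial self-map of $\mathrm{Tors}\,H_1(Y)$.

The restrictions $z_j\in H_2(W_j,\partial W_j)$ of $z$ are torsion, and their boundary values form a periodic orbit of this map. The period divides $N$, so $z_{j+N}=z_j$. Thus $z_0,\dots,z_{N-1}$ glue to a class in $H_2(Z_N)$ whose transfer has the same restrictions as $z$.
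\end{proof}

\begin{propn}\label{cycle}
If the attaching circles of a definite cycle have order prime to $\ell$ in $H_1(Y)$, then they are deep in $Y$.
\end{propn}
\begin{proof}
Put $\pi=\pi_1Y$. The circles lie in $\pi_{(2)}$. Suppose that they lie in $\pi_{(k)}$, where $k\geq2$, and put $Q=\pi/\pi_{(k)}$. This is also the corresponding quotient of $\pi_1W$. The corresponding quotient of $\pi_1Y'$ surjects onto it and has the same order. So $h$ induces an automorphism of $Q$. Let $N$ be a multiple of its order that is also as in Lemma \ref{transfer}. We obtain a homomorphism $\pi_1Z_N\to Q$, and by pulling back, a regular cover $p:\widetilde Z\to Z_{\ell N}$ with group $Q$.

Signature is multiplicative under covers and additive under gluing. Hence $\widetilde Z$ is again obtained by closing up a definite cycle, and $\Lambda(\widetilde Z)$ is standard. The group $Q$ permutes its basis up to sign. For a free involution $\sigma$, every number $x\cdot\sigma x$ is even, because the intersection points come in pairs. So the stabilizer of a pair $\pm e$ of basis vectors has odd order, and therefore fixes $e$. Each orbit thus contributes one dimension to the invariant subspace of $\Lambda(\widetilde Z)\otimes\Q\cong\Q[Q]^{\ell Nr}$, which forces all orbits to be free. Orbit representatives now project to an orthogonal family of $\ell Nr$ vectors of square $-1$. We conclude that
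\begin{equation}\label{onto}
p_*:\Lambda(\widetilde Z)\to\Lambda(Z_{\ell N})\quad\text{is onto.}
\end{equation}

Since $\ell\nmid\tau$, the space $H_2(W;\Fl)$ is spanned by $H_2(Y;\Fl)$ and by reductions of integral classes, and the form on $L\otimes\Fl$ is non-degenerate. So $H_2(Y;\Fl)$ and $H_2(Y';\Fl)$ both map onto the radical of $H_2(W;\Fl)$. All the groups $H_2(Y_j;\Fl)$ consequently have the same image in $H_2(Q;\Fl)$. Let $C$ be the quotient by this image, and consider the map $H_2(Z_{\ell N})\to C$. It kills classes from $Y$ and from $\widetilde Z$. It also kills transfers from $Z_N$, because it factors through $H_2(Z_N)$ and $\ell C=0$. By Lemma \ref{transfer} and \eqref{onto}, it kills all of $R_{\ell N}$.

Thus $H_2(W;\Fl)$ and $H_2(Y;\Fl)$ have the same image in $H_2(Q;\Fl)$. As in \cite{St,Dw}, the five-term exact sequence identifies the two cokernels with $G_{(k)}/G_{(k+1)}$ for $G=\pi_1W$ and $G=\pi$. So the handles kill nothing in $\pi_{(k)}/\pi_{(k+1)}$, and the attaching circles lie in $\pi_{(k+1)}$.
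\end{proof}

\section{Proof of Theorems \ref{main1} and \ref{main2}}

\begin{setup}
Let $K$ be homologically fibered of genus $g$, and suppose that a cosmetic generalized crossing change of order $n\geq1$ along $c$ turns $K$ into $K'$. Let $X$ be the exterior of $K\cup c$, and let $m,l$ be the meridian and longitude of $c$. The exteriors $E$ and $E'$ of the two knots are the fillings of $X$ along $m$ and $m'=m\pm nl$. The core $c'$ of the second filling is a crossing circle for the reverse change, which is also cosmetic.

The manifold $X$ is irreducible, since otherwise the change would be nugatory. By Gabai's theorem \cite[Corollary 2.4]{Ga}, a Seifert surface of least genus in $X$ remains of least genus in all but at most one filling. As $g(K)=g(K')$, it is minimal for both knots. See \cite[Section 3]{Rog} for these two standard arguments.
\end{setup}

\subsection{The crossing circle is deep}

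\begin{propn}\label{deep}
For all but finitely many $\ell$, the lifts of $c$ are deep in $\widetilde E$.
\end{propn}
\begin{proof}
Let $z$ be the class of a lift of $c$ in the Alexander module $\A=H_1(\widetilde E)$. Let $V$ be a Seifert matrix for a minimal surface disjoint from $c$, and let $e$ be the vector of linking numbers of $c$ with the basis curves. The crossing change replaces $V$ by $V\pm nee^T$ and preserves $\det(V-tV^T)$. Hence $e^T(V-tV^T)^{-1}e=0$.

Let $q$ be a power of 2, so that the $q$-fold cyclic branched cover of $K$ is a rational homology sphere. The rational linking matrix of the framed lifts of $c$ is circulant. Its eigenvalue at $1$ is the framing of $c$, and its eigenvalue at any other $q$-th root of unity $\omega$ is a multiple of $e^T(V-\omega V^T)^{-1}e$ \cite{PY}. So this matrix is zero.

Lee \cite[Theorem 1.6]{Lee} proves the following for a knot in a rational homology sphere whose rational longitude is a framing. The sum of the correction terms does not decrease under $-1/n$ surgery, and it increases strictly unless the knot is null-homologous. Apply this to the lifts of $c$ one at a time, reversing orientation if necessary. The final manifold is homeomorphic to the initial one, so the first lift is null-homologous. That is, $z\in(t^q-1)\A$.

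Let $\mathcal B\subset\A$ be the submodule generated by $z$. By the snake lemma, $\mathcal B/(t^q-1)\mathcal B$ is a quotient of the kernel of $t^q-1$ on $\A/\mathcal B$. This kernel is a finite submodule of a fixed Noetherian module, so its order is bounded independently of $q$. If $\alpha$ is a root of the annihilator of $z$ in $\A\otimes\Q$, then $\mathcal B$ surjects onto $\Z[\alpha^{\pm1}]$. The descending ideals $(\alpha^{2^j}-1)$ of this ring therefore have bounded index, and $\alpha^{2^j}+1$ is a unit for all large $j$. The equation $u+1=v$ has only finitely many solutions in units of this ring \cite{La}, so $\alpha$ is a root of unity. Choose $q_1$ so that a power of $t^{q_1}-1$ kills $z$ in $\A\otimes\Q$.

Now let $Y=E\cup-E$ be the double of $E$. Attach $n$ two-handles along parallel copies of $c$ in the first half so as to realize the crossing change. The new boundary is $E'\cup-E\cong Y$. Up to orientation this is a definite cycle, and by multiplicativity of the signature, so are its finite cyclic covers. As $Y$ retracts onto $E$, it follows that $z$ has finite order in $\A/(t^{q_1}-1)\A$. Hence there are $y\in\A$ and $a,d\geq1$ with
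\[dz=(t^{q_1}-1)y,\qquad d(t^{q_1}-1)^ay=0.\]

Suppose that $\ell$ divides neither $d$ nor the leading coefficient of $\Delta_K$. Choose $s$ prime to $\ell$ so that $t^s$ is unipotent on $\A/\ell\A$, and now put $q=q_1s$. The polynomial $(t^q-1)/(t^{q_1}-1)$ is congruent to $s$ modulo $t^{q_1}-1$, so it acts invertibly on $\Z_{(\ell)}[t^{\pm1}]y$. Thus $z$ has order prime to $\ell$ in $\A/(t^q-1)\A$. By Proposition \ref{cycle}, the lifts of $c$ are deep in the $q$-fold cover of $Y$, and hence in its retract $E_q$, the $q$-fold cover of $E$.

Let $P$ be any of the finite $\ell$-groups $\pi_1\widetilde E/(\pi_1\widetilde E)_{(k)}$. The $q$-th power of a meridian acts unipotently on $H_1(P;\Fl)$, so it acts on $P$ with $\ell$-power order. The map $\pi_1\widetilde E\to P$ therefore extends to a map from $\pi_1E_q$ to an $\ell$-group $P\rtimes\Z/\ell^j$. So the lifts of $c$ die in $P$.
\end{proof}

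From now on, we fix $\ell$ so large that the proposition holds for both $c$ and $c'$, and so that $\ell$ does not divide the leading coefficient of $\Delta_K$.

\begin{lem}\label{position}
A minimal Seifert surface $F$ disjoint from $c$ can be isotoped in $X$ to meet $D$ in a single arc $\gamma$. The curve $c$ is then parallel to $D\gamma\subset\partial M_F$, it is deep and not null-homotopic in $M_F$, and $\gamma$ separates $F$.
\end{lem}
\begin{proof}
A circle of $F\cap D$ parallel to $c$ would be deep in $F$. It would bound a disk there, making the change nugatory. All other circles can be removed by incompressibility. Deepness follows from Proposition \ref{deep}, and $c$ is not null-homotopic by Dehn's lemma. Since $c$ vanishes in $H_1(M_F;\Fl)$, no closed curve in $F$ crosses $\gamma$ exactly once.
\end{proof}

\subsection{Moving Seifert surfaces off the crossing circle}

The next proof combines the cut-and-paste method of \cite{ST88,Kak} with an analysis of the intersection graphs of two punctured surfaces.

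\begin{propn}\label{avoid}
Suppose that $n\geq2$. Then every minimal Seifert surface for $K$ can be isotoped off $c$, or every minimal Seifert surface for $K'$ can be isotoped off $c'$.
\end{propn}
\begin{proof}
Suppose that both statements fail.

\smallskip\noindent\emph{Step 1: Position.} Any two minimal Seifert surfaces are joined by a sequence of minimal Seifert surfaces in which consecutive terms are disjoint \cite{ST88}. So $K$ has disjoint minimal surfaces $F$ and $\widehat G$ such that $F$ is as in Lemma \ref{position}, while $\widehat G$ cannot be isotoped off $c$. Move $c$ close to $D\gamma$. Then $\widehat G$ meets $c$ in two points, and meets $D$ in two arcs running from $K$ to $c$.

The twice-punctured surface $G=\widehat G\cap X$ is incompressible in $X$. Indeed, the boundary of a compressing disk would enclose both punctures in $\widehat G$, and exchanging disks would move $\widehat G$ off $c$. As $\partial X$ consists of tori, $G$ is also boundary-incompressible. Define $F'$ and $G'$ in the same way for $K'$.

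In the infinite cyclic cover $\widetilde X\subset\widetilde E$, the pair of pants $D\cap X$ lifts to an infinite vertical strip with a column of holes. Choose one torus $T$ covering the boundary of a neighborhood of $c$, and use $G,G'$ to denote the lifts meeting $T$. Each meets the strip in two arcs, which join the two edges of the strip to the hole $l\subset T$. Such a pair of arcs is unique up to isotopy in a pair of pants. We may therefore arrange that:
\begin{itemize}
\item the arcs of $G'$ are parallel to those of $G$ and lie just above them;
\item the longitude of $G'$ lies just above that of $G$;
\item the boundary curves on $T$ are straight.
\end{itemize}
Remove all trivial circles of $G\cap G'$. This takes place away from the strip.

Let $U,U'\subset\widetilde X$ be the regions below $G,G'$. The boundary curves cut $T$ into $4n$ squares. Of these, $n$ lie in $U\cap U'$ and will be called \emph{low}, and $n$ lie in neither region and will be called \emph{high}. The intersection $G\cap G'$ consists of $2n$ arcs and some circles. It cuts $G$ and $G'$ into \emph{faces}. The arcs in which a face meets $T$ are its \emph{sides}.

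\smallskip\noindent\emph{Step 2: Disk faces.} Let $\Delta$ be a disk face of $G'$ lying in $U$. Its boundary lies on the tubed surface $G^*=G\cup(U\cap T)$. It has more than one side, because $G$ is boundary-incompressible.

Let $A\subset\widetilde X$ be the region between $G$ and the lift of $F$ just below it. By Lemma \ref{genus}, $H_1(A;\Q)=H_1(F;\Q)\oplus\Q m$. The strip meets $A$ in a disk $\Delta_0$ that crosses $m$ once. Since $\gamma$ separates $F$, this disk pairs trivially with $H_1(F)$. Using the incompressibility of $F$, replace $\Delta$ by a disk in $A-\Delta_0$ with the same boundary. Its class in $H_2(A,\partial A)$ is $k[\Delta_0]$, where $k$ counts the sides of $\Delta$ with signs. A connected surface represents zero or a primitive class, so $|k|\leq1$.

Suppose that $k=0$. Then $\Delta$ separates $A$, and the part containing $F\cup\Delta_0$ carries all of $H_1(A;\Q)$. The other part is bounded by a sphere, so $\partial\Delta$ bounds a disk in $G^*$. This is impossible, because $\partial\Delta$ consists of essential arcs in $G$ and spanning arcs of the tube.

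So $k=\pm1$. We conclude that \emph{these disk faces have at least three sides, and their boundaries are non-separating and homologous up to sign in $G^*$}. The same holds above $G$, and with $G$ and $G'$ exchanged.

\smallskip\noindent\emph{Step 3: Cut and paste.} Let $S^\flat$ be the union of the low squares with $G\cap U'$ and $G'\cap U$. Let $S^\sharp$ be the union of the high squares with the remaining faces. If a component $S$ of either surface contains $j$ squares, then
\begin{equation}\label{euler}
\chi(S)=\sum_{\text{faces }\Delta\subset S}\chi(\Delta)-j.
\end{equation}
The sum over all faces is $\chi(G)+\chi(G')+4n$, so
\begin{equation}\label{count}
\chi(S^\flat)+\chi(S^\sharp)=2(1-2g)+2n-4.
\end{equation}

We claim that no component is a sphere. Suppose that $S\subset S^\flat$ is one; the case of $S^\sharp$ is the same. By incompressibility, all of its faces are disks. Deleting the faces from $G'$ leaves a connected subsurface of $G^*$, whose boundary curves are non-separating and homologous up to sign. Two of them cannot be homologous with their boundary orientations, since each would then separate. So $S$ has at most two faces from $G'$, and likewise at most two from $G$. By \eqref{euler} it has $j+2$ faces, so $j\leq2$. But these faces have $4j$ sides in all, and Step 2 gives $4j\geq3(j+2)$. This proves the claim.

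Let $F^\flat\subset S^\flat$ and $F^\sharp\subset S^\sharp$ be the components with boundary. They have genus at least $g$ by Lemma \ref{genus}, so \eqref{count} rules out $n\geq3$.

\smallskip\noindent\emph{Step 4: The case $n=2$.} Now $F^\flat$ and $F^\sharp$ have genus $g$, and all closed components are tori. Let $s_0,s_1$ be the low squares and $u_0,u_1$ the high ones, with $l$ passing through $s_0$ and $u_0$. The arcs in the strip show that $s_0\subset F^\flat$ and $u_0\subset F^\sharp$. By \eqref{euler}, a torus containing exactly one square would have a disk face with at most two sides. Hence $s_1\subset F^\flat$ and $u_1\subset F^\sharp$ as well.

Each $s_i$ shares two corners with each $u_j$. Call these corners \emph{even} if $i=j$ and \emph{odd} otherwise. The loop in $s_i\cup u_j$ through the two corners is parallel to $l$ in the even case, and has intersection number $\pm1$ with $l$ in the odd case. Around a square, even and odd corners alternate, as do the signs of $\partial G\cap\partial G'$. The two ends of an arc of intersection have opposite signs. So each of the four arcs of $G\cap G'$ joins an even corner to an odd one.

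Push $F^\flat$ slightly down and $F^\sharp$ slightly up, and let $B\subset\widetilde E$ be the $\ell$-product between them. The lift of $c$ in $B$ is deep. In an arbitrary $\ell$-cover $\widehat B$, the torus $T$ therefore lifts homeomorphically. Choose one lift $T_0$, and let $\theta$ denote intersection with a rational 2-chain in the interior of $\widehat B$ bounded by its core. Then $\theta(m)=\pm1$ on $T_0$, and $\theta(m)=0$ on the other lifts. The strip joins $l$ to $\partial B$, so $\theta(l)=0$ on every lift.

Each lifted corner determines a path that starts on the preimage of $F^\flat$, goes to the low square, crosses the corner into the high square, and ends on the preimage of $F^\sharp$. Let $\nu$ be the value of $\theta$ on this path. The path slides along the lifted arcs of $G\cap G'$, so $\nu$ agrees at the two ends of each. Furthermore:
\begin{enumerate}
\item[(i)] Two corners shared by the same squares have equal values, except for the odd corners on $T_0$, whose values differ by $\pm1$.
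\item[(ii)] We have $\nu=0$ at all corners of type $s_0u_0$, because the rectangles of the strip between $G$ and $G'$ push these paths into $\partial\widehat B$.
\item[(iii)] On a torus other than $T_0$, we have $\nu(s_0u_0)+\nu(s_1u_1)=\nu(s_0u_1)+\nu(s_1u_0)$.
\end{enumerate}
By (ii), $\nu$ vanishes on all lifts of the two odd corners that are joined to corners of type $s_0u_0$. By (i), one of these has type $s_0u_1$ and the other has type $s_1u_0$. So $\nu$ vanishes at every corner off $T_0$, by (i) and (iii). On the other hand, it is non-zero on $T_0$ at the second corner $x$ of type $s_1u_0$.

The arc starting at $x$ ends at a corner of type $s_1u_1$. Its lift starting on $T_0$ must also end on $T_0$. Together with a side of $s_1$, this arc thus forms a simple loop in $F^\flat$ that lifts to every $\ell$-cover of $B$. The loop is deep, so it bounds a disk in $F^\flat$. The disk does not contain $s_0$, which is joined to $\partial F^\flat$ along the strip. It does not contain $s_1$, which is joined to $s_0$ by another arc. So it is a face with one side, contradicting Step 2.
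\end{proof}

\subsection{Products of twists that extend over an $\ell$-product}

In this subsection, $\gamma_1,\dots,\gamma_k$ are properly embedded arcs in $F$, which may intersect or repeat, and
\begin{equation}\label{form}
\Phi=T_{D\gamma_1}^{\epsilon}\cdots T_{D\gamma_k}^{\epsilon}\circ Df
\end{equation}
for a fixed sign $\epsilon=\pm1$. Positive powers of $\Phi$ have the same form, with a list of arcs that includes the original ones. Given an $\ell$-product $M$, we call a path $\alpha$ in $F$ with ends on $\partial F$ \emph{deep} if $D\alpha$ is deep in $M$.

\begin{thm}\label{core}
Let $M$ be an irreducible $\ell$-product in which every deep arc separates $F$. If the arcs $\gamma_i$ are deep and $\Phi$ extends over $M$, then every $D\gamma_i$ is null-homotopic in $M$.
\end{thm}

The proof needs three lemmas. The first confines the arcs to a planar surface. It is a geometric use of the intersection pairing of Turaev \cite{Tu}.

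\begin{lem}\label{planar}
Let $M$ be as in Theorem \ref{core}, and let $F_0\subset F$ be the subsurface filled by $\partial F$ and all deep arcs. Then $F_0$ is planar, and each of its complementary surfaces $F_1,\dots,F_r$ has positive genus and one boundary curve $K_i$. Every arc in $F_0$ with ends on $\partial F$ is deep.
\end{lem}
\begin{proof}
Let $\alpha,\beta$ be oriented deep arcs in minimal position. For $x\in\alpha\cap\beta$, let $w_x$ be the path that follows $\alpha$ to $x$ and then follows $\beta$ to its end. These paths are pairwise non-homotopic. We claim that they are deep.

Work in an $\ell$-cover of $M$ large enough to distinguish the paths $w_x^+$ from each other, and likewise the paths $w_x^-$. Lifts of deep loops in $\Sigma$ are rationally null-homologous in this cover, so they have zero intersection numbers on its boundary. Fix a lift of $D\alpha$, and let $b_x$ be the lift of $D\beta$ that crosses it over $x\in F^+$. It must cross again over a unique point $\sigma(x)\in F^-$. The permutation $\sigma$ of $\alpha\cap\beta$ does not change in larger covers, so the loop $w_x^+(w_{\sigma(x)}^-)^{-1}$ is deep.

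For $y\neq x$, the lift of this loop crosses $b_y$ once over $F^+$ if $y$ precedes $x$ along $\alpha$, and not at all over $F^+$ otherwise. The same holds over $F^-$ for $\sigma(y)$ and $\sigma(x)$. The total intersection number is zero, so $\sigma$ preserves order. Hence $\sigma$ is the identity, which proves the claim.

Take a maximal family of disjoint, non-parallel, essential deep arcs. They all separate, so together with $\partial F$ they fill a subsurface with the stated properties. The family cuts any other deep arc into subarcs. By the claim, each subarc becomes a deep arc disjoint from the family when its ends are slid to $\partial F$. By maximality it is boundary-parallel in its complementary region. So the whole arc can be isotoped into this subsurface, which is therefore $F_0$.
\end{proof}

The second lemma takes the place of Kotschick's theorem.

\begin{lem}\label{handle}
Let $H$ be a handlebody with boundary $\Sigma$ such that $F^+$ and $F^-$ induce the same isomorphism $H_1(F)\to H_1(H)$. If the arcs $\gamma_i$ separate $F$ and $\Phi$ extends over $H$, then every $D\gamma_i$ is null-homotopic in $H$.
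\end{lem}
\begin{proof}
Let $E_H$ be obtained from $H$ by identifying $F^+$ with $F^-$ outside an annulus around $\partial F$, and let $Y=E_H\cup-E_H$. Push the curves $D\gamma_i$ to different levels of a collar of $\Sigma$ in the first copy of $H$. They bound disjoint surfaces in those levels. Surgery on them, with framings all $+1$ or all $-1$, changes the parametrization of $\partial H$ by the product of twists in \eqref{form}. As $\Phi$ extends over $H$, this is equivalent to changing it by $Df^{-1}$, which does not alter $E_H$ relative to its boundary. Up to orientation we obtain a definite cycle. By Proposition \ref{cycle}, the curves $D\gamma_i$ are deep in $Y$.

Let $P=\pi_1H/(\pi_1H)_{(j)}$. The two inclusions of $F$ differ by an automorphism of $P$ that is trivial on $H_1(P;\Fl)$, and so has $\ell$-power order. Hence $\pi_1H\to P$ extends to a map from $\pi_1E_H$ to a finite $\ell$-group containing $P$. Since $Y$ retracts onto $E_H$, each $D\gamma_i$ dies in $P$. Thus it is deep in the free group $\pi_1H$, and so is trivial.
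\end{proof}

For the third lemma, put $\Pi=F_0^+\cup F_0^-$. This is a sphere with $2r$ holes $K_i^\pm$.

\begin{lem}\label{incomp}
Let $M$ be an irreducible $\ell$-product, and let $F_0\subset F$ be a subsurface containing $\partial F$ with the properties stated in Lemma \ref{planar}. Suppose that $F_0$ contains the arcs $\gamma_i$ and is preserved by $f$. If $\Pi$ is incompressible in $M$ and $\Phi$ extends over $M$, then every $\gamma_i$ is inessential in $F$.
\end{lem}
\begin{proof}
We may assume that $r\geq2$ and, after taking a power, that $f$ preserves each $K_i$. We will construct a homomorphism that vanishes on twists along annuli in $M$, but is non-zero on $\Phi$ if some arc is essential.

\smallskip\noindent\emph{Annuli.} In the pro-$\ell$ completion of $\pi_1M$, the group $\pi_1\Pi$ maps onto $\pi_1F_0^+=\pi_1F_0^-$ by folding. Suppose that a disk in $M$ meets $\Sigma$ in one arc of $\Pi$ and one arc of $F_i^\pm$. Since $\pi_1F_0\cap\pi_1F_i=\langle K_i\rangle$ in $\pi_1F$, the second arc is boundary-parallel. The disk is then inessential, as $\Pi$ is incompressible. It follows that $\Pi$ and the $F_i^\pm$ form a complete and useful boundary pattern in the sense of Johannson.

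For such a pattern, the twists along essential annuli and tori generate a subgroup of finite index in the mapping class group \cite[Corollary 27.6]{Jo}. So some power of $\Phi$ is a product of elements $T_aT_b^{-1}$, where $a\cup b$ bounds a vertical annulus in the characteristic submanifold. Consider the lids of its $I$-bundle components, and the annuli in which its Seifert components meet $\Sigma$. Their boundary curves cut $\Pi$ into \emph{pieces}, after we discard inessential and peripheral curves and identify parallel ones. The pieces form a tree. We call the boundary curves of a piece its \emph{legs}; there are at least three.

Say that \emph{strand $i$} passes through a curve in $\Pi$ if the curve separates $K_i^+$ from $K_i^-$. It passes through a piece if it passes through one, and hence exactly two, of its legs. For $G=\pi_1M$, the space $G_{(2)}/G_{(3)}$ contains $\bigwedge^2H_1(F^\pm;\Fl)$, and $K_i$ represents the symplectic element $\omega_i$ of $F_i^\pm$ there. A curve in $\Pi$ represents $\sum\pm\omega_i$, summed over its strands. So curves in $\Pi$ that are homotopic in $M$ carry the same strands. Likewise, a curve in $\Pi$ that is homotopic to an essential curve in $F_i^\pm$ carries strand $i$ and no other.

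\smallskip\noindent\emph{The homomorphism.} For $i\neq j$, fill in all holes of $\Pi$ except $K_i^\pm$ and $K_j^\pm$. The pure mapping class group of the resulting four-punctured sphere is free of rank two. It has three twist generators whose product is trivial, one for each way of pairing the punctures. We therefore get a homomorphism $\psi_{ij}$, defined on the mapping classes preserving $\Pi$ and each hole, with
\[
\psi_{ij}(T_a)=\begin{cases}
2&\text{if $a$ separates $K_i^+\cup K_i^-$ from $K_j^+\cup K_j^-$,}\\
-1&\text{if strands $i$ and $j$ both pass through $a$,}\\
0&\text{otherwise.}
\end{cases}
\]
It vanishes on twists supported in the surfaces $F_1^\pm,\dots,F_r^\pm$. Conjugation by the reflection of $\Sigma$ negates $\psi_{ij}$, so $\psi_{ij}(Df)=0$.

We combine these homomorphisms with weights modeled on Pauplin's formula for the length of a tree \cite{SS}. For a piece $v$, let $d(v)$ be its number of legs and $N(v)$ its number of strands. Call a piece or curve \emph{bare} if it has no strands. Put $w_{ij}=1$ if strands $i$ and $j$ pass through a common piece. Otherwise, let $v_0,\dots,v_s$ be the shortest chain of pieces from strand $i$ to strand $j$. If its connecting curves and intermediate pieces are all bare, put
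\[w_{ij}=\frac1{N(v_0)N(v_s)}\prod_{0<t<s}\frac1{d(v_t)-1},\]
and if not, put $w_{ij}=0$. Define $\psi=\sum_{i<j}w_{ij}\psi_{ij}$.

The pairs with $w_{ij}>0$ form a connected graph on $\{1,\dots,r\}$. An essential arc $\gamma$ in $F_0$ divides the curves $K_i$ into two non-empty sets, and $D\gamma$ is bare. So $\psi(T_{D\gamma})>0$. It therefore suffices to prove that $\psi(T_a)=\psi(T_b)$ for each vertical annulus, since then $\psi(\Phi)=0$.

\smallskip\noindent\emph{Comparison.} Start at a bare curve and walk away from it. In each bare piece choose an exit uniformly at random, and in the first piece that is not bare choose a strand uniformly at random. The factors in $w_{ij}$ are the probabilities of these choices, and they sum to one. This gives the value of $\psi(T_a)$ for a curve $a$ in a piece $v$.
\begin{itemize}
\item If $v$ is bare and $a$ divides its legs into sets of sizes $d'$ and $d''$, the value is $2d'd''/(d(v)-1)$.
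\item Otherwise it is the sum of $\psi_{ij}(T_a)$ over pairs of strands through $v$, plus $2/N(v)$ for each pair $(i,\lambda)$ such that $i$ is a strand through $v$, $\lambda$ is a bare leg, and $a$ separates $\lambda$ from both legs of $i$.
\end{itemize}
No other pair of strands with non-zero weight has its holes divided two against two by $a$. Thus the value depends only on how $a$ divides the legs of $v$, and on the strands carried by those legs. For a leg itself, the value is $2$ if the leg is bare, and $-\binom s2$ if it carries $s\geq1$ strands.

Suppose that $a\cup b$ bounds an annulus in a Seifert component, or in an $I$-bundle with annular lids. Each of $a,b$ is then parallel to a leg or lies in some $F_i^\pm$, and the two values agree by our description of strands.

In the remaining case, the $I$-bundle gives a homeomorphism, possibly orientation-reversing, from the lid $v$ containing $a$ to the lid $v'$ containing $b$. It takes $a$ to $b$, and takes each curve to one homotopic to it in $M$. If neither lid lies in $\Pi$, both values are zero. If $v\subset\Pi$, then $v'$ cannot lie in $F_i^\pm$, since strand $i$ would then pass through three or more legs of $v$. So both lids are pieces, corresponding legs carry the same strands, and the values agree again.
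\end{proof}

\begin{proof}[Proof of Theorem \ref{core}]
A twist about a deep curve preserves the set of deep loops in $\Sigma$, and so does $\Phi$. Hence $f$ permutes the deep arcs, and we may assume that it preserves the subsurface $F_0$ of Lemma \ref{planar}. After taking a power, it preserves each $K_i$.

Compress $\Pi$ in $M$ along a maximal family of disks. Let $C$ be the union of a collar of $\Sigma$, neighborhoods of the disks, and the complementary balls. This compression body is unique up to isotopy \cite[Section 2]{Bo}, \cite[Chapter 3]{CM}, so we may assume that the extension of $\Phi$ preserves it.

The boundaries of the disks carry no strands. So the components $M_B$ of $\overline{M-C}$ are indexed by the blocks $B$ of a partition of $\{1,\dots,r\}$, and $M$ is their boundary connected sum. The boundary $\Sigma_B$ of $M_B$ is the double of the surface $F_B$ obtained from $F$ by replacing each $F_j$, $j\notin B$, with a disk.

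We have $\pi_1C=*_B\,\pi_1\Sigma_B$. The projection onto the factor $\pi_1\Sigma_B$ restricts on $\pi_1\Sigma$ to the map that collapses the surfaces $F_j^\pm$, $j\notin B$. It follows that the mapping class induced on $\Sigma_B$ is obtained from \eqref{form} by viewing the arcs in $F_B$ and replacing $f$ with the induced map $f_B$.

The same projection shows that arcs in the planar part of $F_B$ are deep for $M_B$. Moreover $H_1(M;\Fl)=\bigoplus_BH_1(M_B;\Fl)$, and $F_i^\pm$ lies on $M_B$ for $i\in B$, so $M_B$ is an $\ell$-product. The planar part of $\Sigma_B$ is incompressible by maximality. By Lemma \ref{incomp}, all the arcs become inessential in $F_B$. The induced mapping class on $\Sigma_B$ is therefore just $Df_B$.

We can now replace the manifolds $M_B$. For an integer $N$, let $H_N$ be obtained by gluing each handlebody $F_B\times I$ to $C$ along $\Sigma_B$, using the map $T_{\partial F_B}^N$. This twist commutes with $Df_B$ and acts trivially on homology. So $\Phi$ extends over the handlebody $H_N$, and Lemma \ref{handle} shows that every $D\gamma_i$ is trivial in $\pi_1H_N$.

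By Baumslag's lemma \cite{Ba}, a given non-trivial element of $\pi_1\Sigma_B$ survives in the twisted handlebody for all large $N$. Applying this to the syllables of a reduced word, we see that a given non-trivial element of $\pi_1C$ survives in $\pi_1H_N$ for all large $N$. Thus every $D\gamma_i$ is trivial in $\pi_1C$, and hence in $\pi_1M$.
\end{proof}

\subsection{Completing the proofs}

\begin{propn}\label{last}
Whatever the order $n$, some minimal Seifert surface for $K$ cannot be isotoped off $c$.
\end{propn}
\begin{proof}
Suppose otherwise, and fix a homeomorphism $h:(S^3,K')\to(S^3,K)$. Starting from any minimal Seifert surface $S_1$ for $K$, define a sequence as follows. Isotope $S_i$ off $c$ so that it meets $D$ in one arc, perform the crossing change, and apply $h$. The result is a minimal Seifert surface $S_{i+1}$ for $K$. By Lemma \ref{finite}, after discarding an initial segment, some $S_{k+1}$ with $k\geq1$ is carried to $S_1$ by a homeomorphism of $(S^3,K)$.

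These operations identify all the surfaces $S_i$ with one abstract surface $F$. Let $\gamma_i\subset F$ be the arc used at step $i$. The twisted surface is the image of $S_i$ under an $n$-fold twist of its neighborhood $S_i\times I$ along the disk $\gamma_i\times I$. In particular, it has the same exterior. We can therefore identify all the exteriors with one manifold $M$, so that the parametrizations $\mu_i:\Sigma\to\partial M$ satisfy
\[\mu_{i+1}=\mu_i\circ T_{D\gamma_i}^{\epsilon n}\]
for a fixed sign $\epsilon$. The homeomorphism from $S_{k+1}$ to $S_1$ then shows that
\[T_{D\gamma_1}^{\epsilon n}\cdots T_{D\gamma_k}^{\epsilon n}\circ Df\]
extends over $M$, parametrized by $\mu_1$, for some $f$.

By Lemma \ref{position}, $\mu_i(D\gamma_i)$ is deep in $M$. By induction, all the $\mu_i$ have the same deep loops, so every $\gamma_i$ is deep for $\mu_1$. A deep arc $\alpha$ separates $F$, because $D\alpha$ has linking number zero modulo $\ell$ with every curve in $S_1$. Theorem \ref{core} now says that $D\gamma_1$ is null-homotopic in $M$, which contradicts Lemma \ref{position}.
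\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Proposition \ref{last} applies both to the crossing change and to its reverse. For $n\geq2$, this contradicts Proposition \ref{avoid} and proves Theorem \ref{main1}.

For $n=1$, it gives the second statement of Theorem \ref{main2}. We found a minimal surface disjoint from $c$ in the Setup. By Lemma \ref{position}, the exterior of any such surface contains a non-trivial deep loop. Its fundamental group is therefore not free, which gives the first statement.
\end{proof}

\section{Crossing changes of order one}

\subsection{Examples}

Together, Theorems \ref{main1} and \ref{main2} prove Conjecture \ref{ccc} in all orders for two kinds of homologically fibered knots. The first are those whose minimal Seifert surface is unique up to isotopy in the exterior. This recovers Kalfagianni's theorem.

The second are those whose minimal Seifert surfaces are all free. The exterior of a non-free minimal surface contains a closed surface that is incompressible in $E$, and every curve on it has linking number zero with $K$. No such surface exists if every closed incompressible surface in $E$ carries a meridian. This holds for small knots, and for the algebraically alternating knots of \cite{Oz}, which include the alternating and Montesinos knots.

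\subsection{Questions}

When $n=1$, equation \eqref{count} allows one of $F^\flat$ and $F^\sharp$ to have genus $g+1$. The region between them is then not an $\ell$-product, and Step 4 does not apply. Proposition \ref{avoid} is the only step of our argument that is unavailable in this case.

\begin{ques}
Can a homologically fibered knot admit a cosmetic crossing change of order one?
\end{ques}

The passage from a periodic Seifert surface to the mapping class \eqref{form} makes sense for every knot, whereas our proof of Theorem \ref{core} depends on the $\ell$-product structure.

\begin{ques}
Let $F$ be a minimal Seifert surface for an arbitrary knot. If a mapping class of the form \eqref{form} extends over $M_F$, must every curve $D\gamma_i$ bound a disk in $M_F$?
\end{ques}

\end{document}
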